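\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmq}[thm]{Remark}

\newcommand{\Z}{\mathbf Z}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On spatial graphs up to link-homotopy, and their constituent knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study embeddings of finite graphs in the 3-sphere by means of homotopy braids and claspers. First, we classify the embeddings of an arbitrary finite graph up to edge-homotopy, vertex-homotopy and component-homotopy, which extend Milnor's link-homotopy to graphs. Each class is an orbit of an explicit nilpotent group and is determined by a computable list of integers. Second, we show that the corresponding existence problem is undecidable. No algorithm decides whether a graph has an embedding in which given constituent links have given link-homotopy classes, and none decides whether it has an embedding in which given cycles are unknotted.
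\end{abstract}

\maketitle

\section{Introduction}

Two links are \emph{link-homotopic} if they are related by isotopies and by crossing changes within single components. Milnor \cite{Milnor} classified links with at most three components under this relation, and Levine \cite{Levine} treated four components. Habegger and Lin \cite{HL} then described the classes, for any number of components, as orbits in the pure homotopy braid group, and deduced a decision algorithm. Graff \cite{Graff} expressed these orbits through \emph{clasp-numbers}, and made them explicit for four components and for five algebraically split ones. Kotorii and Mizusawa settled the general five-component case \cite{KM} and have implemented the algorithm \cite{KM2}. Our subject is the extension of this theory from links to \emph{spatial graphs}, that is, to embeddings of finite graphs in $S^3$.

\medskip

Link-homotopy has three standard generalizations to spatial graphs. \emph{Edge-homotopy} and \emph{vertex-homotopy}, introduced by Taniyama in 1994 \cite{Taniyama}, allow crossing changes of an edge with itself, resp.\ also with adjacent edges. \emph{Component-homotopy}, studied by Fleming \cite{Fleming}, allows them within a connected component. Invariants have been derived from the Wu invariant \cite{TaniyamaWu}, the Conway polynomial \cite{TaniyamaInv}, the Sato--Levine invariant \cite{FN} and Milnor's invariants \cite{Fleming}. Complete classifications are known for special graphs, such as $K_4$ up to edge-homotopy \cite{NikkuniK4}. To our knowledge, neither a classification nor a decision procedure was available for a general graph. Our first main result provides both, for every finite graph and for all three relations. The classes are the orbits of an explicit nilpotent group acting on pure homotopy braids (Theorem \ref{thmmarkov}). Each orbit has a preferred element, whose clasp-numbers form a complete invariant that can be computed from a diagram (Theorem \ref{thmclass}).

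\medskip

The other basic question on spatial graphs is which knots and links can occur together in one embedding. Kinoshita \cite{Kinoshita} showed that the cycles of a $\theta_n$-curve can have arbitrary knot types, whereas Conway and Gordon \cite{CG} showed that every embedding of $K_7$ contains a knotted cycle. This \emph{realization problem} was studied in general by Taniyama and Yasuhara \cite{TY}, who solved it for the knots in $K_5$ and $K_{3,3}$ and for the links in the Petersen family. Several closely related problems are decidable. One can decide whether a graph has a linkless embedding \cite{RST}, and whether a $2$-complex embeds in $S^3$ \cite{MSTW}. By the graph minor theorem, there is also an algorithm deciding whether a graph has an embedding in which \emph{all} cycles are unknotted \cite{FL}.

Our second main result is that the realization problem is undecidable, already in its simplest form: \emph{no algorithm decides, given a graph and a set of its cycles, whether the graph has an embedding in which these cycles are unknotted} (Corollary \ref{corundec}). More precisely, once a set of cycles is required to be unknotted, the values taken by the Conway coefficient $a_2$ on one further cycle can form any recursively enumerable set of integers (Theorem \ref{thmuniversal}). The problem remains undecidable when one only prescribes the link-homotopy classes of links with at most three components (Theorem \ref{thmlh}). Thus, up to link-homotopy, one can always decide whether two spatial graphs are the same, but not whether a spatial graph with given constituents exists.

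\medskip

We use several earlier ideas. The induction on stabilizers in Theorem \ref{thmclass} is that of Habegger and Lin. The technique of moving a clasper onto chosen edges comes from \cite{TY}. So does formula \eqref{eqrank} for a square with doubled edges, which Foisy \cite{Foisy} found independently modulo $2$. Hilbert's tenth problem was applied to homotopy theory in \cite{CKMVW}. The proof of Theorem \ref{thmlh} is modelled on the use of commutators in \cite{FKT} and on the undecidability of equations in the Heisenberg group \cite{DLS}.

\medskip

There are three further sections.

Section \ref{secclasp} collects the facts on claspers and homotopy braids that we need.

Section \ref{secgraphs} contains the classification. In Section \ref{secmarkov} we present spatial graphs as closures of homotopy braids and determine when two closures are equivalent. In Section \ref{secnormal} we turn this into a normal form and an algorithm.

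Section \ref{secreal} concerns realization. In Section \ref{secsquare} we solve the problem completely for the $4$-cycles of a square with multiple edges: the only obstruction is that a certain integer matrix must have rank at most one. In Section \ref{secunknot} we encode Diophantine equations in this condition. Section \ref{seclh} treats link-homotopy classes.

\section{Claspers and homotopy braids}\label{secclasp}

\subsection{General definitions}

We work in the piecewise linear category. Graphs are finite, have oriented edges and no isolated vertices, and may have loops and multiple edges. A \emph{spatial graph} is an embedding $f\colon G\to S^3$, considered up to ambient isotopy. A \emph{cycle} is a subgraph homeomorphic to a circle. The image of a cycle, resp.\ of a disjoint union of cycles, is a \emph{constituent} knot, resp.\ link. We write $a_2(K)$ for the coefficient of $z^2$ in the Conway polynomial of a knot $K$. It equals $1$ for the trefoils and $-1$ for the figure-eight knot, and it is additive under connected sum.

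\begin{defn}
A \emph{crossing pattern} on $G$ is a reflexive and symmetric relation $R$ on its edges. Two embeddings of $G$ are \emph{$R$-homotopic} if they are related by ambient isotopies and by crossing changes between $R$-related edges.
\end{defn}

Edge-homotopy, vertex-homotopy and component-homotopy correspond to the relations ``being equal'', ``having a common vertex'' and ``lying in the same component''. When $G$ is a disjoint union of loops, all three are link-homotopy.

\subsection{Claspers for spatial graphs}

By a \emph{clasper of degree $k$} we mean a simple tree clasper in the sense of Habiro \cite{Habiro}. It is an embedded thickened uni-trivalent tree with $k+1$ leaves. Each leaf is a disk that meets the tangle or the spatial graph once, transversely and away from the vertices. Surgery along a clasper produces a new tangle or spatial graph.

\begin{prop}[{\cite[Proposition 3.4 and Theorem 1.1]{Habiro}, \cite{MN}}]\label{prophabiro}
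\leavevmode
\begin{enumerate}
\item Surgery along a clasper does not change the isotopy type of a subgraph that misses one of its leaves.
\item Surgery along a clasper of degree at least $2$ preserves linking numbers.
\item Any two oriented knots are related by surgeries of degree $2$. They are related by surgeries of degree $3$ if and only if they have the same $a_2$.
\end{enumerate}
\end{prop}

The next lemma allows us to modify one constituent knot while keeping control of the others.

\begin{lem}\label{lemlocal}
Let $f\colon G\to S^3$ be an embedding, $\gamma$ a cycle, and $E$ a set of at most $k+1$ edges of $\gamma$. Suppose that a knot $K$ is obtained from $f(\gamma)$ by surgeries of degree $k$. Then there is an embedding $f'$, obtained from $f$ by surgeries of degree $k$, such that $f'(\gamma)$ is isotopic to $K$, and $f'(H)$ is isotopic to $f(H)$ for every subgraph $H$ that omits an edge of $E$.
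\end{lem}

\begin{proof}
It suffices to treat one surgery. Let $C$ be a clasper of degree $k$ for the knot $f(\gamma)$. By an ambient isotopy that slides this knot along itself, we move the $k+1$ leaves of $C$ away from the vertices so that each edge of $E$ meets at least one leaf. We then make $C$ thin and its leaves small. By general position it misses the rest of $f(G)$, so it is a clasper for $f$. Proposition \ref{prophabiro}(1) gives the assertion on $H$.
\end{proof}

\subsection{Homotopy braids}

The link-homotopy classes of $n$-component string links form the \emph{pure homotopy braid group} $\tilde P_n$. It is a quotient of the pure braid group, and it is nilpotent of class at most $n-1$ \cite{HL}. The \emph{reduced group} $M(\theta)$ of a link or string link $\theta$ is the quotient of the fundamental group of its complement in which any two meridians of the same component commute.

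\begin{prop}[{\cite{Milnor}, \cite[Section 1]{HL}}]\label{propstrand}
Let $\theta$ be a string link in a ball $B$. The map $\pi_1(\partial B\setminus\theta)\to M(\theta)$ is onto. If $a$ and $a'$ are proper arcs in $B\setminus\theta$ with the same endpoints, and the loop $a'a^{-1}$ is trivial in $M(\theta)$, then $\theta\cup a$ and $\theta\cup a'$ are link-homotopic.
\end{prop}

As coordinates on $\tilde P_n$ we use the normal form of \cite{Yasuhara,Graff}. It is built from finitely many standard claspers on the trivial braid, the \emph{comb-claspers}, whose degrees range from $1$ to $n-1$. We list them by increasing degree, and denote by $m_k$ the number of those of degree $k$.

\begin{prop}[{\cite[Section 4]{Yasuhara}, \cite[Sections 2 and 3]{Graff}}]\label{propclaspnumbers}
\leavevmode
\begin{enumerate}
\item Every $\sigma\in\tilde P_n$ is uniquely an ordered product of powers of the comb-claspers. The exponents are its \emph{clasp-numbers}. Those of degree $k$ form a vector $\nu^k(\sigma)\in\Z^{m_k}$.
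\item Surgery along a clasper of degree $k$ does not change $\nu^j$ for $j<k$. It adds to $\nu^k$ a vector that depends only on the labelled oriented tree of the clasper and on its sign.
\end{enumerate}
\end{prop}

Statement (2) is the usual outcome of clasper calculus. At the cost of claspers of higher degree, one moves the given clasper into a trivial layer stacked on $\sigma$, and rewrites it there in terms of comb-claspers by IHX relations.

Clasp-numbers can be computed from a diagram. Indeed, $\tilde P_n$ acts faithfully on the reduced free group, a finitely generated nilpotent group, and this action can be read from a diagram \cite{HL}.

\section{Spatial graphs up to link-homotopy}\label{secgraphs}

Throughout this section $G$ is a graph with $n$ edges and $R$ is a crossing pattern on $G$.

\subsection{Closures of homotopy braids}\label{secmarkov}

Split $S^3$ along a sphere $\Sigma$ into two balls $B$ and $B'$. Mark $2n$ points on $\Sigma$, one for each half-edge of $G$. Choose disjoint disks $D_v\subset\Sigma$, indexed by the vertices, such that the interior of $D_v$ contains the points of the half-edges at $v$. Let $N_v\subset B'$ be disjoint standard half-balls with bases $D_v$, and put
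\[
X=S^3\setminus\bigcup_v\operatorname{int}N_v .
\]
Then $X=B\cup W$, where $W$ is the closure of $B'\setminus\bigcup_vN_v$.

\begin{defn}
A \emph{$G$-tangle} is a union of $n$ disjoint proper arcs in $X$, one for each edge, joining the two marked points of that edge. Its \emph{closure} is the spatial graph obtained by adding, in each $N_v$, the cone on the marked points.
\end{defn}

We fix an identification of $B$ with $D^2\times[0,1]$ that puts the initial points of the edges at the top and the terminal points at the bottom. The $G$-tangles contained in $B$ then become string links, and their link-homotopy classes form the set $\tilde P_n$.

Let $D\subset\Sigma$ be a disk that contains all the $D_v$ in its interior. A pure braid $\beta$ based at the $2n$ marked points of $D$ can be inserted in a collar of $\Sigma$ in $B$. As in \cite{HL}, this defines an action $\sigma\mapsto\beta\cdot\sigma$ of the group $\tilde P_{2n}$ on the set $\tilde P_n$.

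For an edge $e$ with initial marked point $h$, let $F_e$ be the fundamental group, based at $h$, of $D$ minus the other $2n-1$ marked points. A loop in $F_e$ defines a pure braid: the point $h$ follows the loop and the other points stay fixed.

\begin{defn}\label{defgamma}
Let $K_e$ be the normal subgroup of $F_e$ generated by
\begin{itemize}
\item the curves $\partial D_v$, for all vertices $v$, and
\item the small circles around the marked points, other than $h$, of the edges that are $R$-related to $e$.
\end{itemize}
We denote by $\Gamma=\Gamma(G,R)$ the subgroup of $\tilde P_{2n}$ generated by the images of all the $K_e$ and by the pure braids supported in one of the disks $D_v$.
\end{defn}

In a finitely generated nilpotent group, the normal closure of an element $s$ is generated by the iterated commutators $[\cdots[[s,x_1],x_2],\ldots,x_j]$, where $j\ge0$ and the $x_i$ run through a generating set. In $\tilde P_{2n}$ these are trivial for $j\ge 2n-1$. Definition \ref{defgamma} therefore gives an explicit finite generating set of $\Gamma$.

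\begin{thm}\label{thmmarkov}
Closure induces a bijection from the set of $\Gamma$-orbits in $\tilde P_n$ to the set of $R$-homotopy classes of embeddings of $G$.
\end{thm}

\begin{proof}
\emph{Step 1. The map is well defined.} Link-homotopic string links have $R$-homotopic closures, since $R$ is reflexive. A braid supported in $D_v$ can be undone by an isotopy that moves the edges around the vertex $v$.

Now let $u\in K_e$, and let $T\subset B$ be a $G$-tangle whose arc for $e$ is $a$. Inserting the braid $u$ leaves the other arcs unchanged, and replaces $a$ by an arc homotopic in their complement to the product $ua$. Let $Y$ be the complement in $X$ of the arcs whose edges are not $R$-related to $e$. Each curve $\partial D_v$ bounds a disk in $W$ that misses $T$. So all the normal generators of $K_e$ are null-homotopic in $Y$, and $ua$ is homotopic to $a$ in $Y$ relative to its endpoints. A generic such homotopy consists of isotopies and of crossing changes between $e$ and $R$-related edges. Hence $T$ and $u\cdot T$ have $R$-homotopic closures.

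\smallskip
\emph{Step 2. From spatial graphs to $G$-tangles.} Every embedding of $G$ is isotopic to the closure of a $G$-tangle: move small cone neighborhoods of the vertices onto the balls $N_v$. These neighborhoods can be chosen to avoid the site of a given crossing change.

Suppose that two $G$-tangles $T$ and $T'$ have isotopic closures. By uniqueness of regular neighborhoods of the vertices, there is an orientation-preserving homeomorphism of $X$ that preserves each boundary sphere and sends $T$ to $T'$. Such a homeomorphism of a punctured $3$-sphere is isotopic to the identity, the boundary being allowed to move. (This classical fact reflects the simple connectivity of the spaces of ordered configurations of points in $S^3$.) During the isotopy the marked points trace a pure braid in each sphere $\partial N_v$, and any such braid is isotopic to one supported in $D_v$.

It follows that two $G$-tangles with $R$-homotopic closures are related by a sequence of the following operations:
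\begin{enumerate}
\item[(a)] inserting a pure braid in a collar of some $D_v$;
\item[(b)] an isotopy in $X$ that fixes the endpoints;
\item[(c)] a crossing change between arcs of $R$-related edges.
\end{enumerate}

\smallskip
\emph{Step 3. From $G$-tangles to orbits.} The ball $W$ is a regular neighborhood in $X$ of a tree $\tau$ made of arcs $\tau_v$, one from a central point to each $\partial N_v$. The space $X\setminus\tau$ is $B$ with an open collar attached, and a meridian of $\tau_v$ is homotopic in it to $\partial D_v$. A generic $G$-tangle $T$ misses $\tau$. It can then be pushed into $B$, and so defines a class $[T]\in\tilde P_n$. With Step 2, this shows that the map of the theorem is onto. To prove that it is injective, we show that the operations (a), (b), (c) preserve the orbit of $[T]$.

Operation (a) acts on $[T]$ by an element of $\Gamma$. A generic isotopy in $X$ is a finite sequence of isotopies in $X\setminus\tau$, which preserve $[T]$, and of passages of one arc through some $\tau_v$. A crossing change can be performed away from $\tau$. So it remains to consider a passage or a crossing change turning $T$ into $T'$, and we may push both tangles into $B$.

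In both cases only one arc changes, say the arc of the edge $e$, from $a$ to $a'$. Let $\theta$ be the union of the other arcs. In $\pi_1(B\setminus\theta)$, the loop $a'a^{-1}$ or its inverse is
\begin{itemize}
\item conjugate to $\partial D_v$, for a passage through $\tau_v$;
\item a meridian of an edge $R$-related to $e$, for a crossing change with another edge;
\item trivial, for a crossing change of $e$ with itself.
\end{itemize}
By Proposition \ref{propstrand} the map $F_e\to M(\theta)$ is onto, so the image of $K_e$ is a normal subgroup of $M(\theta)$. This subgroup therefore contains $a'a^{-1}$. Choose $u\in K_e$ with the same image as $a'a^{-1}$. The tangles $u\cdot T$ and $T'$ both consist of $\theta$ and one more arc, and these two arcs differ by a loop that is trivial in $M(\theta)$. Proposition \ref{propstrand} gives $[T']=u\cdot[T]$.
\end{proof}

\begin{rmq}
In the decomposition of $\tilde P_n$ that singles out the strand $e$, the group $K_e$ multiplies the class of this strand by an arbitrary product of conjugates of vertex words $\partial D_v$ and of meridians of $R$-related edges. For a disjoint union of loops, the vertex words are commutators of a meridian with a longitude. In that case Theorem \ref{thmmarkov} is a variant of the theorem of Habegger and Lin.
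\end{rmq}

\subsection{The classification}\label{secnormal}

We write $\sigma\equiv_k\sigma'$ when $\nu^j(\sigma)=\nu^j(\sigma')$ for all $j<k$.

\begin{lem}\label{lemunipotent}
Let $\beta\in\tilde P_{2n}$ and $\sigma\equiv_k\sigma'$. Then $\beta\cdot\sigma\equiv_k\beta\cdot\sigma'$, and
\[
\nu^k(\beta\cdot\sigma')-\nu^k(\beta\cdot\sigma)=\nu^k(\sigma')-\nu^k(\sigma).
\]
\end{lem}

\begin{proof}
The two normal forms agree up to degree $k-1$, so $\sigma^{-1}\sigma'$ is a product of comb-claspers of degree at least $k$ and of their inverses. Thus $\sigma'$ is obtained from $\sigma$ by surgeries of degree at least $k$. The same claspers, with the same trees and signs, turn $\beta\cdot\sigma$ into $\beta\cdot\sigma'$. Now apply Proposition \ref{propclaspnumbers}(2).
\end{proof}

Each coset of a subgroup $L\subset\Z^m$ has a \emph{reduced} representative, obtained by reduction with respect to the Hermite normal form of $L$. It is computable from generators of $L$ and any element of the coset.

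\begin{thm}\label{thmclass}
Let $f$ be an embedding of $G$, and let $\mathcal O\subset\tilde P_n$ be the corresponding $\Gamma$-orbit.
\begin{enumerate}
\item For $\sigma\in\mathcal O$ and $1\le k<n$, the set $\{\nu^k(\sigma'):\sigma'\in\mathcal O,\ \sigma'\equiv_k\sigma\}$ is a coset of a subgroup of $\Z^{m_k}$.
\item There is exactly one $\sigma_f\in\mathcal O$ such that, for every $k$, the vector $\nu^k(\sigma_f)$ is the reduced representative of its coset.
\item Two embeddings $f$ and $f'$ are $R$-homotopic if and only if $\sigma_f$ and $\sigma_{f'}$ have the same clasp-numbers.
\item There is an algorithm that computes these numbers from $G$, $R$ and a diagram of $f$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{lemunipotent}, $\Gamma$ acts on the set of $\equiv_k$-classes. Let $\Gamma_k$ be the stabilizer of the class of $\sigma$, and define
\[
d_k\colon\Gamma_k\to\Z^{m_k},\qquad d_k(\beta)=\nu^k(\beta\cdot\sigma)-\nu^k(\sigma).
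\]
The same lemma shows that $d_k$ does not change when $\sigma$ is replaced by an element $\sigma'\equiv_k\sigma$. Taking $\sigma'=\beta'\cdot\sigma$ with $\beta'\in\Gamma_k$, we get
\[
d_k(\beta\beta')=\bigl(\nu^k(\beta\cdot\sigma')-\nu^k(\sigma')\bigr)+\bigl(\nu^k(\sigma')-\nu^k(\sigma)\bigr)=d_k(\beta)+d_k(\beta').
\]
So $d_k$ is a homomorphism. Its kernel is $\Gamma_{k+1}$, and the set in (1) is $\nu^k(\sigma)+d_k(\Gamma_k)$. Statement (2) follows by induction on $k$, and (3) then follows from Theorem \ref{thmmarkov}.

For (4), we first drag the vertices over the diagram to their standard positions. This gives a diagram of some $\sigma\in\mathcal O$. We start with the explicit generators of $\Gamma_1=\Gamma$. Suppose that $\nu^j(\sigma)$ is reduced for $j<k$ and that we know generators $\beta_1,\ldots,\beta_q$ of $\Gamma_k$. We compute the vectors $d_k(\beta_i)$ from diagrams. Integer linear algebra then gives an element $\beta\in\Gamma_k$ such that $\nu^k(\beta\cdot\sigma)$ is reduced, and we replace $\sigma$ by $\beta\cdot\sigma$. It also gives a basis of the lattice of those $(c_1,\ldots,c_q)\in\Z^q$ with $\sum c_i\,d_k(\beta_i)=0$. The group $\Gamma_{k+1}=\ker d_k$ is generated by the corresponding products $\beta_1^{c_1}\cdots\beta_q^{c_q}$ together with $[\Gamma_k,\Gamma_k]$. By nilpotence, the latter is generated by the iterated commutators of the $\beta_i$ of lengths $2$ to $2n-1$. So we can proceed to degree $k+1$, and after $n-1$ stages we have $\sigma=\sigma_f$.
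\end{proof}

\begin{cor}
For each of edge-homotopy, vertex-homotopy and component-homotopy, there are algorithms that decide whether two spatial graphs are equivalent, whether a spatial graph is equivalent to a planar one, and whether it is equivalent to a split one.
\end{cor}

\begin{proof}
The first assertion is Theorem \ref{thmclass}. A graph has finitely many planar embeddings up to isotopy, and they can be listed. Finally, if $G=G_1\sqcup G_2$, then $f$ is equivalent to an embedding in which a sphere separates $G_1$ from $G_2$ if and only if it is equivalent to the split union of $f|_{G_1}$ and $f|_{G_2}$.
\end{proof}

\begin{rmq}
The group $\Z^{m_1}$ has one basis element $\{e,e'\}$ for each pair of distinct edges. The subgroup $d_1(\Gamma)$ is spanned by the adjacent pairs, the $R$-related pairs, and the signed sums $\sum\pm\{e,e'\}$ over the edges $e'\neq e$ at a vertex. For edge-homotopy and vertex-homotopy, the first stage of Theorem \ref{thmclass} is thus the Wu invariant \cite{TaniyamaWu}. The later stages play the role of Milnor's invariants, with their exact indeterminacy.
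\end{rmq}

\section{Constituent knots and links}\label{secreal}

\subsection{The square with multiple edges}\label{secsquare}

Let $I_1,\ldots,I_4$ be finite sets, each containing an element $0$. Let $Q$ be the graph with vertices $v_1,v_2,v_3,v_4$ and with one edge $e^p_i$ from $v_p$ to $v_{p+1}$ for each $i\in I_p$, where $v_5=v_1$. We identify a quadruple $q=(i,j,k,l)\in I_1\times\cdots\times I_4$ with the oriented cycle $e^1_ie^2_je^3_ke^4_l$. The \emph{weight} of $q$ is its number of non-zero entries.

For $A\subset\{1,2,3,4\}$, let $q^A$ be obtained from $q$ by replacing the entries in the positions of $A$ by $0$. Given an integer-valued function $T$ on quadruples, we put, for $q$ of weight $4$,
\[
\delta T(q)=\sum_{A\subset\{1,2,3,4\}}(-1)^{|A|}\,T(q^A).
\]

\begin{thm}\label{thmsquare}
Let an oriented knot $K_q$ be given for each quadruple $q$, and put $T(q)=a_2(K_q)$. There is an embedding $f$ of $Q$ with $f(q)$ isotopic to $K_q$ for all $q$ if and only if there are integers $\ell_{ik}$ and $\ell'_{jl}$ such that
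\begin{equation}\label{eqrank}
\delta T(i,j,k,l)=\ell_{ik}\,\ell'_{jl}\qquad\text{for all non-zero }i,j,k,l.
\end{equation}
\end{thm}

In other words, the matrix $\delta T$, with rows $(i,k)$ and columns $(j,l)$, must have rank at most one.

\begin{proof}
Let $f$ be any embedding of $Q$ and put $T_f(q)=a_2(f(q))$. For $i\neq0$, let $C^p_i$ be the cycle formed by $e^p_i$ and the reverse of $e^p_0$. The cycles $C^p_i$ and $C^{p+2}_k$ are disjoint. We first show that
\begin{equation}\label{eqlk}
\delta T_f(i,j,k,l)=\lk\bigl(f(C^1_i),f(C^3_k)\bigr)\cdot\lk\bigl(f(C^2_j),f(C^4_l)\bigr).
\end{equation}

We use the formula of Polyak and Viro \cite{PV}. For a based knot diagram, $a_2$ is the sum of the products of the signs of $c$ and $c'$, taken over all pairs of crossings $(c,c')$ such that, starting from the base point, one passes successively over $c$, under $c'$, under $c$ and over $c'$. Fix a diagram of $f$ and base all the cycles $q$ at $v_1$.

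A pair of crossings of this diagram has four branches. Say that it \emph{touches} the side $p$ if one of these branches lies on an edge $e^p_i$. Its contribution to $T_f(q)$ depends only on the entries of $q$ at the sides that it touches. So $\delta$ annihilates this contribution unless the pair touches all four sides. In that case there is exactly one branch on each side, and the branches are met in the order $1,2,3,4$. The pair then counts precisely when $c$ is a crossing of side $1$ over side $3$ and $c'$ is a crossing of side $4$ over side $2$.

Let $o_{ik}$ be the signed number of crossings of $e^1_i$ over $e^3_k$, and $o'_{jl}$ that of $e^4_l$ over $e^2_j$. We have obtained
\[
\delta T_f(i,j,k,l)=(o_{ik}-o_{0k}-o_{i0}+o_{00})\,(o'_{jl}-o'_{0l}-o'_{j0}+o'_{00}).
\]
The two factors are the linking numbers in \eqref{eqlk}. This proves that \eqref{eqrank} is necessary.

Conversely, assume \eqref{eqrank}. Start with a planar embedding. Add clasps between $e^1_i$ and $e^3_k$, and between $e^2_j$ and $e^4_l$, for non-zero $i,j,k,l$, until the two linking numbers in \eqref{eqlk} equal $\ell_{ik}$ and $\ell'_{jl}$. All further modifications will be surgeries of degree $2$ or $3$, so these linking numbers will not change.

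We now correct the knots $f(q)$ one at a time, in order of increasing weight. For a given $q$, let $E$ be the set of its edges with non-zero index. Any other quadruple that contains $E$ has greater weight than $q$. So an application of Lemma \ref{lemlocal} to $q$ and $E$ does not disturb the knots already corrected.

If $q$ has weight at most $3$, then $|E|\le3$. Surgeries of degree $2$ relate $f(q)$ to $K_q$, and Lemma \ref{lemlocal} applies with $k=2$.

If $q$ has weight $4$, then $T_f$ already agrees with $T$ on all the $q^A$ with $A\neq\emptyset$. Comparing \eqref{eqrank} with \eqref{eqlk} gives $a_2(f(q))=a_2(K_q)$. By Proposition \ref{prophabiro}(3), surgeries of degree $3$ relate $f(q)$ to $K_q$, and Lemma \ref{lemlocal} applies with $k=3$.
\end{proof}

\subsection{Unknotted cycles}\label{secunknot}

Since $Q$ is planar, requiring some of its cycles to be unknotted is no obstruction by itself. We need a way to force a non-zero value of $a_2$, and to force it exactly. It is provided by the integral Conway--Gordon formula of Nikkuni \cite{Nikkuni}, in the form given by Morishita and Nikkuni \cite{MoN}. For every embedding $f$ of the complete graph $K_m$ with $m\ge6$,
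\begin{equation}\label{eqMN}
\sum_{m\text{-cycles }\gamma}a_2(f(\gamma))-(m-5)!\sum_{5\text{-cycles }\gamma}a_2(f(\gamma))
=\frac{(m-5)!}{2}\left(\sum_\lambda\lk(f(\lambda))^2-\binom{m-1}{5}\right),
\end{equation}
where $\lambda$ runs through the unordered pairs of disjoint triangles.

\begin{lem}\label{lemK7}
Let $\gamma_0$ be a Hamiltonian cycle of $K_7$. If all the other cycles are unknotted in an embedding $f$, then $a_2(f(\gamma_0))=1$. There is such an embedding in which $f(\gamma_0)$ is a trefoil.
\end{lem}

\begin{proof}
By \eqref{eqMN} with $m=6$, we have $\sum\lk^2=1$ in each of the seven subgraphs $K_6$. Each pair of disjoint triangles lies in exactly one of them, so $\sum\lk^2=7$ in $K_7$. Now \eqref{eqMN} with $m=7$ gives $a_2(f(\gamma_0))=7-6=1$. The embedding of $K_7$ given by Conway and Gordon \cite{CG} has exactly one knotted cycle, which is a Hamiltonian trefoil.
\end{proof}

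We will use Diophantine equations in the following shape.

\begin{lem}\label{lemdioph}
From a polynomial $P\in\Z[t,u_1,\ldots,u_s]$ one can compute an integer $r\ge4$ and a non-empty set $\cE$ of quadruples $(a,b,c,d)\in\{1,\ldots,r\}^4$, all with $b\neq1$, with the following property. For $t\in\Z$, the equation $P(t,u_1,\ldots,u_s)=0$ has an integer solution if and only if there are integers $X_1,\ldots,X_r,Y_1,\ldots,Y_r$ such that
\begin{equation}\label{eqsystem}
\begin{gathered}
X_1=Y_1=1,\qquad X_2=0,\qquad X_3=t,\\
(X_a-X_c)\,Y_b=X_d\quad\text{for all }(a,b,c,d)\in\cE .
\end{gathered}
\end{equation}
\end{lem}

\begin{proof}
We put in $\cE$ the quadruples $(1,k,2,k)$ for $k\ge2$, which express $Y_k=X_k$, and $(1,4,2,1)$, which then gives $X_4=1$. Now $(a,4,c,d)$ expresses $X_d=X_a-X_c$, and $(a,b,2,d)$ with $b\ge2$ expresses $X_d=X_aX_b$. The value of $P$ is obtained from $X_2,X_3,X_4$ and the $u_i$ by finitely many subtractions and multiplications. We introduce an unknown for each $u_i$ and for each intermediate result, with the corresponding quadruples. If $X_a$ is the final result, we add $(a,4,2,2)$, which expresses $X_a=0$.
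\end{proof}

\begin{thm}\label{thmuniversal}
From a polynomial $P\in\Z[t,u_1,\ldots,u_s]$ one can construct a graph $G$, a set $\Lambda$ of cycles of $G$, and a further cycle $\xi$, such that the following are equivalent for every knot $K$.
\begin{enumerate}
\item There is an embedding $f$ of $G$ in which all the cycles of $\Lambda$ are unknotted and $f(\xi)$ is isotopic to $K$.
\item The equation $P(a_2(K),u_1,\ldots,u_s)=0$ has an integer solution.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{The construction.} Take $r$ and $\cE$ from Lemma \ref{lemdioph}, and let $*$ be a new symbol. Let $Q$ be the square of Section \ref{secsquare} with
\[
I_1=I_2=\{0,*\}\cup\cE,\qquad I_3=I_4=\{0,*,1,\ldots,r\}.
\]
For $1\le k\le r$ and $\eps=(a,b,c,d)\in\cE$, we name the following cycles of weight less than $4$:
\[
\xi_k=(0,*,k,*),\quad \eta_k=(*,0,*,k),\quad \omega_\eps=(\eps,\eps,0,0),\quad \omega'_\eps=(\eps,0,0,b).
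\]
Let $\Lambda_Q$ consist of $\xi_2$, of all the unnamed quadruples of weight less than $4$, and of the quadruples in rows 2 to 6 of Table \ref{table}. We call the three cycles $\xi_1$, $\eta_1$ and $(*,*,*,*)$ \emph{special}.

For each special cycle, take a copy of $K_7$ and identify its cycle $\gamma_0$ with the special cycle, subdividing edges as needed. Let $G$ be the resulting graph. Let $\Lambda$ consist of $\Lambda_Q$ and of all the cycles other than $\gamma_0$ in each copy of $K_7$. Finally put $\xi=\xi_3$.

\begin{table}[!htbp]
\centering
\begin{tabular}{|c|l|l|c|}
\hline
row & quadruple $q$ & range & $\delta T(q)$\\
\hline\hline
1 & $(*,*,*,*)$ & & $1$\\
\hline
2 & $(\eps,*,k,*)$ & $\eps\in\cE$, \ $1\le k\le r$ & $-X_k$\\
\hline
3 & $(*,j,*,k)$ & $j\in\cE\cup\{*\}$, \ $1\le k\le r$ & $-Y_k$\\
\hline
4 & $(\eps,\eps,a,b)$ & $\eps=(a,b,c,d)\in\cE$ & $w_\eps+w'_\eps$\\
\hline
5 & $(\eps,*,c,b)$ & $\eps=(a,b,c,d)\in\cE$ & $w'_\eps$\\
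\hline
6 & $(\eps,\eps,d,1)$ & $\eps=(a,b,c,d)\in\cE$ & $w_\eps$\\
\hline
\end{tabular}
\vspace{0.1cm}
\caption{The constrained quadruples of weight $4$.}\label{table}
\end{table}

Suppose that a function $T$ vanishes on $\Lambda_Q$ and equals $1$ on the special cycles. Put
\begin{equation}\label{eqnames}
X_k=T(\xi_k),\quad Y_k=T(\eta_k),\quad w_\eps=T(\omega_\eps),\quad w'_\eps=T(\omega'_\eps).
\end{equation}
Then $\delta T$ takes the values shown in Table \ref{table}. To see this, one lists the named cycles among the $q^A$. There are none in row 1. In rows 2 to 6 they are, respectively, $\xi_k$; $\eta_k$; $\omega_\eps$ and $\omega'_\eps$; $\omega'_\eps$; and $\omega_\eps$. The last case uses $b\neq1$.

\smallskip
\emph{(1) implies (2).} Let $f$ be as in (1), and put $T(q)=a_2(f(q))$. This function vanishes on $\Lambda_Q$, and it equals $1$ on the special cycles by Lemma \ref{lemK7}. With the notation \eqref{eqnames} we have $X_1=Y_1=1$, $X_2=0$ and $X_3=a_2(K)$.

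Theorem \ref{thmsquare} provides integers $\ell_{ik}$ and $\ell'_{jl}$ satisfying \eqref{eqrank}.Row 1 gives $\ell_{**}\ell'_{**}=1$. After changing the signs of all these integers if necessary, we have $\ell_{**}=\ell'_{**}=1$. Rows 2 and 3 then give
\begin{equation}\label{eqell}
\ell_{\eps k}=-X_k,\qquad \ell'_{jk}=-Y_k\qquad(\eps\in\cE,\ j\in\cE\cup\{*\},\ 1\le k\le r).
\end{equation}
Rows 4, 5 and 6 become
\[
X_aY_b=w_\eps+w'_\eps,\qquad X_cY_b=w'_\eps,\qquad X_d=w_\eps .
\]
Hence $(X_a-X_c)Y_b=X_d$ for every $\eps\in\cE$. So \eqref{eqsystem} holds with $t=a_2(K)$, which gives (2).

\smallskip
\emph{(2) implies (1).} Take a solution of \eqref{eqsystem} with $t=a_2(K)$, and put $w_\eps=X_d$ and $w'_\eps=X_cY_b$. Define $\ell$ and $\ell'$ by \eqref{eqell} and $\ell_{**}=\ell'_{**}=1$, all other entries being zero. Define $T$ to be $0$ on $\Lambda_Q$ and $1$ on $(*,*,*,*)$, and by \eqref{eqnames} on the named cycles. By the computation above, \eqref{eqrank} holds for the quadruples of Table \ref{table}. Each remaining quadruple $q$ has weight $4$, so the value $T(q)$ occurs in $\delta T(q)$ and in no other value of $\delta T$. We choose it so that \eqref{eqrank} holds at $q$.

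Now choose knots $K_q$ with $a_2(K_q)=T(q)$. Take the unknot on $\Lambda_Q$, the trefoil of Lemma \ref{lemK7} on the special cycles, and $K$ on $\xi_3$. On the other cycles take connected sums of trefoils or of figure-eight knots. Theorem \ref{thmsquare} gives an embedding $f$ of $Q$ that realizes these knots.

It remains to extend $f$ to each copy of $K_7$. Take the embedding of Lemma \ref{lemK7}. After an ambient isotopy it agrees with $f$ on the special cycle. After a further small ambient isotopy fixing this cycle, its other edges meet the part of $G$ already embedded only at their endpoints. The resulting embedding of $G$ satisfies (1).
\end{proof}

\begin{cor}\label{corundec}
\leavevmode
\begin{enumerate}
\item No algorithm decides, given a graph $G$ and a set $\Lambda$ of its cycles, whether $G$ has an embedding in which all the cycles of $\Lambda$ are unknotted.
\item For every recursively enumerable set $S\subset\Z$ there is a triple $(G,\Lambda,\xi)$ such that the knots $f(\xi)$, for the embeddings $f$ in which the cycles of $\Lambda$ are unknotted, are exactly the knots with $a_2\in S$. In particular, there is a single graph for which the realization of given knot types on given cycles is undecidable.
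\item When an embedding as in (1) exists, the least number of crossings in a diagram of such an embedding is not bounded by any computable function of the size of $G$.
\end{enumerate}
\end{cor}

\begin{proof}
By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Matiyasevich}, every recursively enumerable subset of $\Z$ is the set of those $t$ for which some equation $P(t,u_1,\ldots,u_s)=0$ has an integer solution. Consequently no algorithm decides whether a given polynomial has an integer zero. Statement (2) is now Theorem \ref{thmuniversal}. For (1), apply that theorem to polynomials that do not involve $t$. For (3), a computable bound would allow us to decide (1) by listing diagrams and applying Haken's algorithm for recognizing the unknot \cite{Haken}.
\end{proof}

\begin{rmq}
The proof uses the unknottedness of the cycles of $\Lambda$ only through the vanishing of $a_2$. The same results therefore hold if ``unknotted'' is replaced by ``having trivial Alexander polynomial''.
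\end{rmq}

\subsection{Link-homotopy classes of constituent links}\label{seclh}

Every knot is link-homotopically trivial, so the results of Section \ref{secunknot} say nothing about link-homotopy. For $2$-component constituent links, the realization of given link-homotopy classes is decidable. Indeed, these classes are determined by linking numbers, and a crossing change between two given edges shifts the list of all linking numbers by a fixed vector, with either sign. The problem is thus a system of linear equations over $\Z$. We now show that three components already suffice for undecidability.

We recall from \cite{Milnor} the following facts on a link $y\cup z$ with linking number zero. Its reduced group $M(y\cup z)$ is the Heisenberg group. It is generated by meridians $\mu_y$ and $\mu_z$, whose commutator is central and of infinite order. A third component $c$ gives a link-homotopically trivial link $c\cup y\cup z$ if and only if $c$ is trivial in $M(y\cup z)$.

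\begin{thm}\label{thmlh}
From a polynomial $P\in\Z[t,u_1,\ldots,u_s]$ one can construct a graph $G$, a set $\Lambda$ of disjoint unions of two or three cycles, and three pairs $\lambda_1,\lambda_2,\lambda_3$ of disjoint oriented cycles, such that the following are equivalent for every $t\in\Z$.
\begin{enumerate}
\item There is an embedding of $G$ in which the links of $\Lambda$ are link-homotopically trivial and $\lambda_1,\lambda_2,\lambda_3$ have linking numbers $1,1,t$.
\item The equation $P(t,u_1,\ldots,u_s)=0$ has an integer solution.
\end{enumerate}
Hence there is a graph for which no algorithm decides whether given link-homotopy classes can be realized by given constituent links with at most three components.
\end{thm}

\begin{proof}
Take $r$ and $\cE$ from Lemma \ref{lemdioph}, and consider the group
\[
\Pi=\bigl\langle\,\alpha_1,\ldots,\alpha_r,\beta_1,\ldots,\beta_r\ \bigm|\ [\alpha_a\alpha_c^{-1},\beta_b]=[\alpha_d,\beta_1]\ \text{ for }(a,b,c,d)\in\cE\,\bigr\rangle .
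\]
Triangulate its presentation complex, and let $Z$ be the $1$-skeleton of the triangulation. The generators $\alpha_k$ and $\beta_k$ are cycles of $Z$. Let $G$ be the disjoint union of $Z$ and two loops $y$ and $z$. Let $\Lambda$ consist of
\begin{itemize}
\item the triples $\partial\Delta\cup y\cup z$, for all the $2$-simplices $\Delta$;
\item the pairs $\alpha_k\cup z$ and $\beta_k\cup y$ for $1\le k\le r$, and the pair $\alpha_2\cup y$.
\end{itemize}
Put $\lambda_1=\alpha_1\cup y$, $\lambda_2=\beta_1\cup z$ and $\lambda_3=\alpha_3\cup y$.

Consider an embedding as in (1). Then $\lk(y,z)=0$. The induced homomorphism $\pi_1(Z)\to M(y\cup z)$ kills every $\partial\Delta$, so it factors through $\Pi$. Put $X_k=\lk(\alpha_k,y)$ and $Y_k=\lk(\beta_k,z)$. Modulo the center, $\alpha_k$ is sent to $\mu_y^{X_k}$ and $\beta_k$ to $\mu_z^{Y_k}$. The relations of $\Pi$ therefore give
\[
[\mu_y,\mu_z]^{(X_a-X_c)Y_b}=[\mu_y,\mu_z]^{X_dY_1}.
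\]
Since $X_1=Y_1=1$, $X_2=0$ and $X_3=t$, we have a solution of \eqref{eqsystem}.

Conversely, given a solution of \eqref{eqsystem}, embed $y\cup z$ as the unlink. The assignments $\alpha_k\mapsto\mu_y^{X_k}$ and $\beta_k\mapsto\mu_z^{Y_k}$ define a homomorphism $\Pi\to M(y\cup z)$. Since $\pi_1(Z)$ is free, the composite $\pi_1(Z)\to\Pi\to M(y\cup z)$ lifts to the fundamental group of the complement of $y\cup z$. This lift is induced by a map of $Z$, which is an embedding after a small perturbation. Every $\partial\Delta$ is then trivial in $M(y\cup z)$, and all the linking numbers have the required values. So (1) holds.

The last assertion follows by choosing $P$ such that the set of $t$ satisfying (2) is not recursive.
\end{proof}

\end{document}
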